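\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\N{\mathbb N}
\def\Ch{\widehat{\mathbb C}}
\def\Hm{\mathcal H^1}
\def\Hc{\mathcal H^1_\infty}
\def\oD{\overline{D}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\capa{\operatorname{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Julia sets of transcendental entire functions\\ do not lie on rectifiable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that the Julia set of a transcendental entire function is not contained in a
rectifiable curve, not even locally. This answers a question of Bishop.
We also show that the Julia set can have $\sigma$-finite length only if some Fatou component
is multiply connected, and locally finite length only if some Fatou component is infinitely connected.
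\end{abstract}

\section{Introduction} \label{intro}
Let $f$ be a transcendental entire function. The largest open set on which the iterates $f^n$
are normal is the \emph{Fatou set} $F(f)$, and its complement in $\C$ is the \emph{Julia set} $J(f)$.
The points $z$ with $f^n(z)\to\infty$ form the \emph{escaping set} $I(f)$.
The basic properties of these sets can be found in~\cite{Bergweiler1993}.

We are concerned with the question of how small $J(f)$ can be. The Julia sets of $z^2$ and $\tan z$
are a circle and a line. For a rational function, a Julia set that lies on a smooth curve lies on a
circle~\cite{Bergweiler2009}, but Hamilton~\cite{Hamilton1995} found one that lies on a rectifiable
curve and on no circle. Transcendental entire functions behave differently.
T\"opfer~\cite{Toepfer1939} showed that $J(f)$ contains no isolated Jordan arc, and
Baker~\cite{Baker1965} showed that it is not contained in finitely many lines.

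Baker~\cite{Baker1975} also proved that $J(f)$ contains continua, so that its Hausdorff dimension
satisfies $\dim J(f)\geq 1$. Stallard~\cite{Stallard1996} obtained $\dim J(f)>1$ for functions whose
set of singular values is bounded. Bara\'nski, Karpi\'nska and Zdunik~\cite{Baranski2009}
extended this to functions with a logarithmic tract, and Waterman~\cite{Waterman} to functions with a
simply connected direct tract, under a restriction on the singular values.

Some hypothesis is needed here. Bishop~\cite{Bishop2018} constructed a transcendental entire function
whose Julia set has dimension~$1$ and in fact finite spherical length.
By \emph{length} we always mean the one-dimensional Hausdorff measure~$\Hm$.
Further Julia sets of dimension~$1$ were given by Zhang~\cite{Zhang} and by Burkart and
Lazebnik~\cite{Burkart}. Bishop's Julia set is disconnected, and its components cannot be joined
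by a set of finite length. Bishop asked whether the Julia set of a transcendental entire function
can lie on a rectifiable curve on the sphere; see~\cite{Bishop2018,Bishop2021}.
We show that this is impossible.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function and let $V\subset\C$ be an open set which meets $J(f)$.
Then $J(f)\cap V$ is not contained in a continuum in $\Ch$ of finite spherical length.
In particular, it is not contained in a rectifiable curve.
\end{theorem}

By Baire's theorem it follows that $J(f)\cap V$ cannot even be covered by countably many
rectifiable curves.

In the examples of~\cite{Bishop2018,Burkart,Zhang} the Fatou components are infinitely
connected wandering domains. Theorem~\ref{thm1} will be deduced from the next two results,
which show that such domains are unavoidable if the Julia set is to have finite length.

\begin{theorem}\label{thm2}
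Let $f$ be a transcendental entire function without multiply connected Fatou components and
let $V\subset\C$ be an open set which meets $J(f)$. Then $J(f)\cap V$ does not have $\sigma$-finite length.
\end{theorem}

\begin{theorem}\label{thm3}
Let $f$ be a transcendental entire function. Suppose that $J(f)\cap V$ has finite length for some
open set $V\subset\C$ which meets $J(f)$. Then the following hold.
\begin{itemize}
\item[\rm(a)] Every Fatou component is a bounded wandering domain contained in $I(f)$.
\item[\rm(b)] There exists $C>0$ such that $\max_{w\in Y}|w|\leq C(1+\min_{w\in Y}|w|)$
for every continuum $Y\subset J(f)$.
\item[\rm(c)] There is a Fatou component whose boundary is not contained in any continuum of
finite length. This component is infinitely connected.
\end{itemize}
\end{theorem}

None of these theorems involves an assumption on the singular values or the growth of~$f$.
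We note that Theorem~\ref{thm3} concerns length rather than dimension. It does not decide the question
raised in~\cite{Burkart} whether $\dim J(f)=1$ is compatible with a doubly connected Fatou component.

Our starting point is the argument by which Bergweiler and Ding~\cite[Theorem~2.1]{BergweilerDing}
proved that, for certain Zorich maps in $\mathbb R^d$, the Julia points with bounded orbit form a set of dimension
greater than $d-1$; a similar method appears in~\cite{Baranski2009}.
They sum the sizes of preimages at the critical exponent $d-1$. Each dyadic range of moduli
contributes a fixed amount to this sum, and the number of available ranges is unbounded.
We use the same count for $d=2$. Since we have no control of inverse branches, the contribution of
a single range is estimated by Cauchy's formula instead, in the manner of Painlev\'e's removability
theorem (Lemma~\ref{lemma-one}). This leads to Theorem~\ref{thm2} and to parts~(a) and~(b)
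of Theorem~\ref{thm3}.

For part~(c) we find two Fatou components which escape at different speeds and whose
boundaries share a set $E$ of positive length. By Jensen's formula, the difference in speed produces many
preimages of Julia points near~$E$. Part~(b) prevents these from clustering, and
this forces a fixed amount of length outside $E$ in every neighborhood of~$E$.

\section{Preliminaries} \label{prelims}
The open and the closed disk of radius $r$ around $a$ are denoted by $D(a,r)$ and $\oD(a,r)$,
and $\D:=D(0,1)$. A \emph{continuum} is a compact connected set with more than one point;
it lies in $\C$ unless we say otherwise. We use two standard facts from plane topology.
Two distinct components of a compact subset of $\Ch$ can be separated by a Jordan curve in its complement.
And if a continuum $Y\subset\Ch$ is not contained in $D(a,r)$, then every component of
$Y\cap\oD(a,r)$ meets $\partial D(a,r)$.

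The \emph{content} $\Hc(X)$ of a set $X$ is the infimum of $\sum_j\diam X_j$ over all countable covers
$(X_j)$ of~$X$. It vanishes if and only if $\Hm(X)$ does. If $X$ is a continuum, then by considering
the map $w\mapsto|w-z|$ we see that
\begin{equation}\label{2a}
\Hm(X\cap D(z,r))\geq r \quad\text{for } z\in X \text{ and } 0<r\leq \tfrac12\diam X.
\end{equation}
The following results are contained in \cite[Theorems 7.7, 8.8 and~6.9]{Mattila1995}.
The second one is Frostman's lemma.

\begin{lemma}\label{lemma-gmt}
\begin{itemize}
\item[\rm(i)] A set of finite length meets almost every horizontal line in a finite set.
\item[\rm(ii)] There is an absolute constant $C_F$ such that every compact set $X$ with $\Hc(X)>0$ carries a
probability measure $\nu$ with $\nu(D(z,s))\leq C_F\, s/\Hc(X)$ for all $z$ and~$s$.
\item[\rm(iii)] If $\omega$ is a finite Borel measure, then $\sup_{t>0}\omega(D(x,t))/t<\infty$ for all $x$
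outside a set of length zero.
\end{itemize}
\end{lemma}

A continuum of finite length is locally connected. The theorems of Carath\'eodory and of F.~and M.~Riesz
therefore take the following form; see \cite[Chapters 9 and~10]{Pommerenke1975}.

\begin{lemma}\label{lemma-riesz}
Let $\Gamma$ be a continuum of finite length and let $\Omega$ be a component of $\Ch\setminus\Gamma$.
Then there is a conformal map $\varphi$ of $\D$ onto $\Omega$, and it extends continuously to $\overline{\D}$.
If $\Omega$ is bounded, then $\varphi'$ is in the Hardy space $H^1$. In this case $\varphi'$ is bounded on
almost every radius, and $\varphi$ maps null sets of $\partial\D$ to sets of length zero.
\end{lemma}

Next we recall some potential theory~\cite{Ransford1995}. Let $X$ be a continuum with equilibrium measure
$\omega_X$. Its logarithmic capacity satisfies $\capa X\geq\frac14\diam X$. The Green function
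\[
G_X(w):=\int\log|w-\zeta|\,d\omega_X(\zeta)-\log\capa X
\]
is continuous and subharmonic in $\C$ and harmonic in $\C\setminus X$. It is positive in the unbounded
component of $\C\setminus X$ and zero elsewhere, and $G_X(w)-\log(1+|w|)$ is bounded.
There is a function $\phi_X$ holomorphic in $\C\setminus X$ with $|\phi_X|=\exp(-G_X)$, given by a conformal map
in the unbounded component and by the constant~$1$ in the other components.
If $X\subset\oD(b,\rho)$, then
\begin{equation}\label{2b}
\frac{\diam X}{4\max_{\zeta\in X}|w-\zeta|}\leq|\phi_X(w)|\leq\min\left\{1,\frac{\rho}{|w-b|}\right\}
\quad\text{for } w\in\C\setminus X.
\end{equation}
The left inequality follows from the formula for $G_X$ and the right one from Schwarz's lemma.

Let $u\geq 0$ be continuous and subharmonic in $\C$, with Riesz measure $\mu=\Delta u/(2\pi)$, and let $m(x,s,u)$
be the mean value of $u$ on $\partial D(x,s)$. The formulas of Jensen and Poisson give
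\begin{equation}\label{2c}
m(x,s,u)=u(x)+\int_0^s\mu(D(x,t))\frac{dt}{t}
\end{equation}
and
\begin{equation}\label{2d}
u(z)\leq 3\,m(x,s,u)\quad\text{for } |z-x|\leq\tfrac12 s.
\end{equation}

From now on $f$ is a transcendental entire function. The set $J(f)$ is perfect and completely invariant,
and periodic points are dense in it. If $V$ is an open set which meets $J(f)$ and $K$ is a compact set all of whose
points have infinite backward orbit, then
\begin{equation}\label{2e}
f^n(V)\supset K\quad\text{for large } n.
\end{equation}
At most one point has a finite backward orbit. See~\cite{Baker1984,Bergweiler1993} for these results.

\begin{lemma}\label{lemma-baker}
Suppose that $f$ has a multiply connected Fatou component. Then all Fatou components are bounded,
every bounded set is surrounded by a Jordan curve in $F(f)$, and~\eqref{2e} holds for every compact set $K\subset\C$.
\end{lemma}
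\begin{proof}
By Baker's theorem \cite[Theorem~3.1]{Baker1984}, all Fatou components are bounded, and there is a closed curve
$\gamma\subset F(f)$ such that the curves $f^n(\gamma)$ tend to $\infty$ and eventually have non-zero winding
number about~$0$. This gives the first two claims. It also shows that $f$ has no finite asymptotic value.
So $f$ takes every value infinitely often, by Iversen's theorem.
\end{proof}

Put $M(r):=\max_{|z|=r}|f(z)|$. Then $\log M(r)/\log r\to\infty$ as $r\to\infty$.
We fix $r_0>1$ such that $M(r)>r$ for $r\geq r_0$, so that the iterates $M^n(r_0)$ tend to~$\infty$.
The fast escaping set of $f$ is non-empty~\cite{Bergweiler1999,Eremenko1989,Rippon2012}; that is, there are
$z\in\C$ and $l\geq 0$ with $|f^{n+l}(z)|\geq M^n(r_0)$ for all $n\geq 0$. With $r_1:=|f^{l+2}(z)|>r_0$ we thus have
\begin{equation}\label{2f}
\max_{|z|\leq r_0}|f^n(z)|\leq M^n(r_0)
\quad\text{and}\quad
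\max_{|z|=r_1}|f^n(z)|\geq M^{n+2}(r_0)
\quad\text{for } n\in\N.
\end{equation}

\section{Proof of Theorem~\ref{thm2}} \label{sec3}
We begin with a local version of a theorem of Huber~\cite{Huber1957}. The proof uses the classical device of
inverting a primitive of $1/g$.

\begin{lemma}\label{lemma-curve}
Let $g$ be entire and $g(z_0)\neq 0$. Then there is a smooth curve $\Lambda$ in $\oD(z_0,\frac12)$ from $z_0$ to
$\partial D(z_0,\frac12)$ which contains no zero of $g$ and satisfies
\[
\int_\Lambda\frac{|dz|}{|g(z)|}\leq\frac{1}{2|g(z_0)|}.
\]
\end{lemma}
\begin{proof}
Let $\psi$ be the local solution of $\psi'=g\circ\psi$ with $\psi(0)=z_0$. Let $T$ be the supremum of all $\tau$
such that $\psi$ extends to a holomorphic map from $D(0,\tau)$ to $D(z_0,\frac12)$.
Schwarz's lemma yields that $T\leq 1/(2|g(z_0)|)$.

There exists $\varepsilon>0$ such that every solution with initial value in $\oD(z_0,\frac12)$ exists in a
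disk of radius~$\varepsilon$. Hence $\psi$ extends holomorphically to $D(0,T+\varepsilon)$. By the definition of $T$
there exists $t^*$ with $|t^*|=T$ and $|\psi(t^*)-z_0|=\frac12$. Let $\Lambda$ be the restriction of $\psi$ to the
segment $[0,t^*]$. Since $\psi$ is not constant, the uniqueness of solutions shows that $g\neq 0$ on~$\Lambda$.
The integral in question equals~$T$.
\end{proof}

The next lemma estimates the contribution of one range of moduli.

\begin{lemma}\label{lemma-one}
Let $g$ be entire, $a\in\C$, $0<\rho<r$ and $R>0$. Suppose that
\[
|g(z)|<R \ \text{ for } z\in D(a,\rho)
\quad\text{and}\quad
\max_{|z-a|=r}|g(z)|\geq 10^4R.
\]
Let $X\subset\{w\colon R\leq|w|\leq 2R\}$ be a continuum with $\diam X\geq R/2$. Then
\[
\Hc\!\left(g^{-1}(X)\cap\oD(a,501r)\right)\geq\frac{\rho}{1000}.
\]
\end{lemma}
\begin{proof}
We may assume that $a=0$ and $r=R=1$. Choose $z_0$ with $|z_0|=1$ and $|g(z_0)|\geq 10^4$, and let $\Lambda$
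be the curve from Lemma~\ref{lemma-curve}. The function
\[
h(z):=\phi_X(g(z))\,\phi_\Lambda(z)
\]
is holomorphic in $\C\setminus(g^{-1}(X)\cup\Lambda)$. This set contains~$0$, and~\eqref{2b} yields that
\begin{equation}\label{3a}
|h(0)|\geq\frac1{24}\cdot\frac1{12}=\frac1{288}
\quad\text{and}\quad
|h(z)|\leq\min\left\{1,\frac{2}{|g(z)|},\frac{1}{2|z-z_0|}\right\}.
\end{equation}

Suppose that the conclusion fails. Then the compact set $g^{-1}(X)\cap\oD(0,501)$ is covered by finitely many
disks $D(a_i,\rho_i)$, centered at points of this set, with $\sum_i\rho_i<\rho/1000$.
Since $|a_i|\geq\rho$, we have $|z|\geq\frac{9}{10}\rho$ for $z\in\oD(a_i,\rho_i)$.

Next we divide $\Lambda$ into arcs of equal length $\delta\leq\frac14$, with midpoints~$b_j$.
The disks $D(b_j,\delta)$ cover $\Lambda$, and $|z|\geq\frac14$ on their closures. If $\delta$ is small, then
Lemma~\ref{lemma-curve} gives
\[
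\sum_j\delta\max_{|z-b_j|\leq\delta}\frac1{|g(z)|}\leq 10^{-4}.
\]

Let $\Omega$ be obtained from $D(0,501)$ by removing all $\oD(a_i,\rho_i)$ and all $\oD(b_j,\delta)$.
Then $0\in\Omega$, the boundary of $\Omega$ consists of finitely many circular arcs, and $h$ is holomorphic in a
neighborhood of~$\overline\Omega$. We apply Cauchy's formula and use the three upper bounds in~\eqref{3a} on the circles
$\partial D(a_i,\rho_i)$, $\partial D(b_j,\delta)$ and $\partial D(0,501)$, respectively. We obtain
\[
\frac1{288}\leq|h(0)|\leq\frac1{2\pi}\int_{\partial\Omega}\frac{|h(z)|}{|z|}|dz|
\leq\frac1{900}+\frac{8}{10^4}+\frac1{1000}<\frac{3}{1000},
\]
which is a contradiction.
\end{proof}

We call $R>0$ \emph{admissible} if $J(f)\cap\{w\colon R\leq|w|\leq 2R\}$ contains a continuum of diameter at least $R/2$.
If a continuum $Y\subset J(f)\cup\{\infty\}$ contains a point $w\in\C\setminus\{0\}$, then
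\begin{equation}\label{3b}
Y\not\subset D\!\left(w,\tfrac13|w|\right)
\quad\text{implies that}\quad
\tfrac23|w| \text{ is admissible}.
\end{equation}
To see this, consider the component of $Y\cap\oD(w,\frac13|w|)$ which contains~$w$.

\begin{lemma}\label{lemma-many}
Let $R_1,\dots,R_N$ be admissible, with $R_{j+1}\geq 3R_j$ for $1\leq j<N$. Let $a\in\C$ and $0<\rho<r$.
Suppose that for some $n\in\N$ we have
\[
|f^n(z)|<R_1 \ \text{ for } z\in D(a,\rho)
\quad\text{and}\quad
\max_{|z-a|=r}|f^n(z)|\geq 10^4R_N.
\]
Then $J(f)\cap\oD(a,501r)$ contains $N$ pairwise disjoint compact sets, each of content at least $\rho/1000$.
In particular, its length is at least $N\rho/1000$.
\end{lemma}
\begin{proof}
The continua $X_1,\dots,X_N\subset J(f)$ corresponding to $R_1,\dots,R_N$ lie in disjoint annuli.
So their preimages under $f^n$ are disjoint subsets of $J(f)$. Now apply Lemma~\ref{lemma-one} with $g=f^n$.
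\end{proof}

\begin{lemma}\label{lemma-measure}
There is an absolute constant $C_0$ with the following property. Suppose that $f$ has no multiply connected Fatou
component. Let $a\in J(f)$ and $r,\eta>0$. Then there exist $s_0>0$ and a probability measure $\nu$ on $J(f)\cap\oD(a,r)$
such that, for all $z\in\C$,
\[
\nu(D(z,s))\leq C_0\frac sr \ \text{ for } s>0
\quad\text{and}\quad
\nu(D(z,s))\leq\eta\frac sr \ \text{ for } 0<s\leq s_0.
\]
\end{lemma}
\begin{proof}
No Jordan curve in $F(f)$ separates $J(f)\cup\{\infty\}$, so this set is connected.
By~\eqref{3b}, all large $R$ are admissible.

Put $\rho:=r/1002$ and let $p_n$ and $q_n$ be the maxima of $|f^n|$ on $\oD(a,\rho)$ and $\oD(a,2\rho)$, respectively.
By~\eqref{2e} we have $p_n\to\infty$. We claim that $(q_n/p_n)$ is unbounded. Otherwise a subsequence of $(f^n/p_n)$
converges locally uniformly in $D(a,2\rho)$, and the limit has maximum modulus~$1$ on $\oD(a,\rho)$.
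But the limit vanishes at the periodic points of~$f$, which accumulate at~$a$. This is impossible.

Given $N\in\N$, we can thus choose $n$ such that $q_n\geq 10^43^Np_n$ and such that $R_j:=3^jp_n$ is admissible for
$1\leq j\leq N$. By Lemma~\ref{lemma-many} and Frostman's lemma there are probability measures $\nu_1,\dots,\nu_N$ with
pairwise disjoint compact supports in $J(f)\cap\oD(a,r)$ such that $\nu_j(D(z,s))\leq C_0s/r$, where
$C_0:=1000\cdot 1002\,C_F$. A sufficiently small disk meets at most one of the supports. Hence
$\nu:=(\nu_1+\dots+\nu_N)/N$ has the required properties if $N\geq C_0/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $a\in J(f)$ and $r>0$ with $\oD(a,2r)\subset V$. We construct probability measures $\mu_k$ with compact support in
$J(f)$ and positive numbers $s_k$, with $s_1\leq r/6$ and $s_{k+1}\leq s_k/12$, such that
\begin{equation}\label{3c}
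\mu_k(D(z,s))\leq 2^{-k}s\quad\text{for } z\in\C \text{ and } 0<s\leq s_k.
\end{equation}
The measure $\mu_1$ is given by Lemma~\ref{lemma-measure} with $\eta=r/2$.

Suppose that $\mu_k$ and $s_k$ have been defined. We partition the plane by a grid into half-open squares $Q$ of sidelength~$s_k$.
Then $\mu_k(Q)\leq 2^{-k}s_k$ by~\eqref{3c}. For each of the finitely many $Q$ with $\mu_k(Q)>0$ we choose
$a_Q\in Q\cap J(f)$, and we let $\nu_Q$ be the measure on $J(f)\cap\oD(a_Q,s_k)$ given by Lemma~\ref{lemma-measure} with
$\eta=1/50$. Put
\[
\mu_{k+1}:=\sum_Q\mu_k(Q)\,\nu_Q .
\]
If $s\leq s_k$ and $\nu_Q(D(z,s))>0$, then $Q$ meets $D(z,2s_k)$. There are at most $25$ such squares. Hence
\begin{equation}\label{3d}
\mu_{k+1}(D(z,s))\leq 25\,C_0\,2^{-k}s\quad\text{for } 0<s\leq s_k.
\end{equation}
For small $s$ we may replace $C_0$ by $1/50$ here. This gives~\eqref{3c} for $k+1$, with a suitable $s_{k+1}$.

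Every point of the support of $\nu_Q$ has distance less than $3s_k$ from every point of~$Q$.
So all $\mu_k$ are supported in $J(f)\cap\oD(a,2r)$, and
\[
\mu_{k+1}(D(z,s))\leq\mu_k(D(z,s+3s_k))\quad\text{for all } s>0.
\]
Let $\mu$ be the weak limit of a subsequence of $(\mu_k)$. Then $\mu$ is a probability measure on $J(f)\cap V$ with
$\mu(D(z,s))\leq\mu_{k+1}(D(z,s+6s_{k+1}))$ for all~$k$.
If $s_{k+1}/2<s\leq s_k/2$, then $s+6s_{k+1}\leq\min\{13s,s_k\}$, and~\eqref{3d} yields that
\[
\mu(D(z,s))\leq 325\,C_0\,2^{-k}s.
\]
Thus $\mu(D(z,s))=o(s)$ as $s\to0$, uniformly in~$z$. It follows that every set of finite length is a null set
for~$\mu$. Hence $J(f)\cap V$ is not a countable union of such sets.
\end{proof}

\section{Proof of Theorems~\ref{thm3} and~\ref{thm1}} \label{sec4}
In this section we assume that $\Hm(J(f)\cap V)<\infty$ for some open set $V$ which meets $J(f)$.
By Theorem~\ref{thm2} there is a multiply connected Fatou component, so Lemma~\ref{lemma-baker} applies.
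Let $B$ be an open disk centered at a point of $J(f)$ with $\overline B\subset V$. For every compact set $K\subset\C$ there
exists $k$ such that
\begin{equation}\label{4a}
J(f)\cap K\subset f^k(J(f)\cap B).
\end{equation}
Since $f^k$ is Lipschitz on $\overline B$, all bounded subsets of $J(f)$ have finite length.

\begin{proof}[Proof of parts {\rm(a)} and {\rm(b)} of Theorem~\ref{thm3}]
We first show that there are arbitrarily large admissible numbers. Let $t>0$ and let $W$ be a Fatou component containing a
Jordan curve which surrounds $D(0,t)$. Since $W$ is bounded, its outer boundary is a continuum in $J(f)$.
It contains a point $w$ with $|w|\geq t$ as well as a point of the ray from $0$ through $-w$.
So $\frac23|w|$ is admissible by~\eqref{3b}.

Suppose that there exists $a\in F(f)\setminus I(f)$. Then a subsequence of $(f^n)$ is uniformly bounded in a disk
$D(a,\rho)$ with $\rho<r:=|a|+r_1$. By~\eqref{2f}, the maximum of $|f^n|$ on $\partial D(a,r)$ tends to~$\infty$.
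Hence Lemma~\ref{lemma-many} applies for every $N$, and $J(f)\cap\oD(a,501r)$ has infinite length.
This contradiction shows that $F(f)\subset I(f)$. The Fatou components are bounded, and so none of them is
eventually periodic. This proves~(a).

To prove~(b), we fix $N$ such that
\begin{equation}\label{4b}
\frac{Nr_0}{1000}>\Hm\!\left(J(f)\cap\oD(0,501r_1)\right),
\end{equation}
and then $R_0>M(r_0)$ such that $M(R)\geq 10^43^NR$ for $R\geq R_0$.
Let $Y\subset J(f)$ be a continuum and put $R:=\max\{R_0,\min_{w\in Y}|w|\}$.
Suppose that $\max_{w\in Y}|w|\geq 3^NR$. Then $R_j:=3^{j-1}R$ is admissible for $1\leq j\leq N$, by~\eqref{3b}.
Choose $n\in\N$ with $M^n(r_0)<R\leq M^{n+1}(r_0)$. Then
\[
M^{n+2}(r_0)\geq M(R)\geq 10^4R_N.
\]
In view of~\eqref{2f} we can apply Lemma~\ref{lemma-many} with $a=0$, $\rho=r_0$ and $r=r_1$, contradicting~\eqref{4b}.
Thus~(b) holds with $C=3^NR_0$.
\end{proof}

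We now prepare the proof of~(c). Fix a continuum $X\subset J(f)$ and a Jordan curve $\sigma\subset F(f)$ whose interior $U$
contains $\oD(0,r_1)$. Put
\[
u_n:=G_X\circ f^n,\quad Z_n:=f^{-n}(X)\subset J(f)
\quad\text{and}\quad
T_n:=\max_{\overline U}u_n=\max_\sigma u_n .
\]
The function $u_n$ is non-negative, continuous and subharmonic in~$\C$, and its Riesz measure $\mu_n$ is supported on~$Z_n$.
In particular, $u_n$ is harmonic in $F(f)$. Moreover,
\begin{equation}\label{4c}
u_n(z)=\log(1+|f^n(z)|)+O(1),
\end{equation}
uniformly in $z$ and~$n$. Since $\log M(r)/\log r\to\infty$, it follows from~\eqref{2f} that $T_n\to\infty$ and that
$u_n=o(T_n)$ in $D(0,r_0)$.

Choose a point $z_W$ in each Fatou component~$W$. By a diagonal argument there is an infinite subset of $\N$ along which
$u_n(z_W)/T_n$ has a limit in $[0,\infty]$ for every~$W$. \emph{From now on $n$ is restricted to this subset.}
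We call $W$ \emph{slow} if the limit is~$0$ and \emph{fast} otherwise. By Harnack's inequality we have
$u_n(z)/T_n\to0$ at every point of a slow component and $\liminf u_n(z)/T_n>0$ at every point of a fast one.
The components which meet $D(0,r_0)$ are slow. The component containing $\sigma$ is fast, again by Harnack's inequality.

For almost every $y\in(-r_0,r_0)$, the line $\{z\colon\operatorname{Im}z=y\}$ meets $J(f)\cap\overline U$ in a finite set.
We follow such a line to the right, from a point of $F(f)\cap D(0,r_0)$ until it first meets~$\sigma$. On the way we pass a point
of $U$ which is the right endpoint of an open interval in a slow component and the left endpoint of an open interval in a fast one.
As there are only countably many Fatou components, one and the same slow component $W^-$ and fast component $W^+$ occur for a
set of values $y$ which is not a null set.

We will show that $W^-$ or $W^+$ has the property stated in~(c). Assume, on the contrary, that each of
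$\partial W^-$ and $\partial W^+$ lies in a continuum of finite length. The union $\Gamma$ of these two continua is a
continuum of finite length. It meets almost every horizontal line in a finite set, and a component of $\C\setminus\Gamma$ which meets
$W^\pm$ is contained in~$W^\pm$. Using countability once more, we find components $\Omega^-\subset W^-$ and
$\Omega^+\subset W^+$ of $\C\setminus\Gamma$ such that
\[
E_0:=\partial\Omega^-\cap\partial\Omega^+
\]
meets $U$ and has a projection to the imaginary axis of positive measure.
Thus $\Hm(E_0)>0$. Since $W^-\neq W^+$, we have $E_0\subset\Gamma\cap J(f)$.
Let $\varphi_\pm\colon\D\to\Omega^\pm$ be conformal maps as in Lemma~\ref{lemma-riesz}.

A Jordan curve which separates two points of $E_0$ meets both $W^-$ and $W^+$, and thus does not lie in $F(f)$.
Hence $E_0$ is contained in a single component $Y$ of $J(f)\cup\{\infty\}$. As $Y$ meets $U$ but not~$\sigma$, it is a
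continuum in~$U$. Put $\ell_n:=\max_Yu_n$. Applying~(b) to $f^n(Y)$ and using~\eqref{4c} we obtain a constant $C_1$ such that
\begin{equation}\label{4d}
\ell_n-C_1\leq u_n(x)\leq\ell_n\quad\text{for } x\in Y.
\end{equation}
The positive constants $C_j$ and $c_j$ in this section do not depend on $n$, nor on the variables $x$, $s$ and $t$ below.

\begin{lemma}\label{lemma-ell}
We have $\ell_n\to\infty$ and $\ell_n=o(T_n)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $(\ell_n)$ has a bounded subsequence. Along it, the sets $f^n(E_0)$ are surrounded by a fixed Jordan curve
$\sigma'\subset F(f)$. Since $E_0\subset\partial W^+$ and $W^+\subset I(f)$, the connected set $f^n(W^+)$ meets $\sigma'$ for
all large $n$ in this subsequence. So it lies in the Fatou component containing~$\sigma'$. This component is bounded,
which contradicts $W^+\subset I(f)$.

By Lemma~\ref{lemma-riesz}, the set $\varphi_-^{-1}(E_0)\subset\partial\D$ has positive measure, say $2\pi\alpha$.
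The function $u_n\circ\varphi_-$ is non-negative, continuous in $\overline\D$ and harmonic in~$\D$. Hence
$u_n(\varphi_-(0))\geq\alpha(\ell_n-C_1)$ by~\eqref{4d}. The left hand side is $o(T_n)$, because $W^-$ is slow.
\end{proof}

\begin{lemma}\label{lemma-E}
There exist $A\geq1$ and a compact set $E\subset E_0$ of positive length such that every $x\in E$ satisfies
\begin{equation}\label{4e}
G_Y(z)\leq A|z-x|\quad\text{for } z\in\C
\end{equation}
and, with some $\zeta\in\partial\D$ depending on~$x$,
\begin{equation}\label{4f}
|\varphi_+(t\zeta)-x|\leq A(1-t)\quad\text{for } 0\leq t<1.
\end{equation}
\end{lemma}
\begin{proof}
For fixed $A$, the set of all $x\in E_0$ with these two properties is compact. So it suffices to show that
$\Hm$-almost every $x\in E_0$ has them for some $A\in\N$.

By Lemma~\ref{lemma-gmt}, for almost every $x\in E_0$ there exists $A'$ with $\omega_Y(D(x,t))\leq A't$ for all $t>0$.
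Since $G_Y(x)=0$, it follows from~\eqref{2c} and~\eqref{2d} that $G_Y(z)\leq 6A'|z-x|$.
By Lemma~\ref{lemma-riesz}, almost every $x\in E_0$ is of the form $x=\varphi_+(\zeta)$, where $\varphi_+'$ is bounded on the
radius ending at~$\zeta$. This gives~\eqref{4f}.
\end{proof}

Put $t_0:=\min\{1,\dist(Y,\sigma),\diam\Gamma\}$. The next two lemmas bound $\mu_n$ near $E$ from above and below.
It is essential that the upper bound holds at all small scales.

\begin{lemma}\label{lemma-upper}
There exists $C_2$ such that if $n$ is large, then $Z_n\cap E=\emptyset$ and
\[
\mu_n(D(x,t))\leq C_2T_nt\quad\text{for } x\in E \text{ and } 0<t\leq t_0/3.
\]
\end{lemma}
\begin{proof}
Since $\sigma$ lies in the unbounded component of $\C\setminus Y$, we have $\beta:=\min_\sigma G_Y>0$.
The function $u_n-\ell_n-T_nG_Y/\beta$ is subharmonic in $U\setminus Y$ and non-positive on $\sigma\cup Y$.
Hence it is non-positive in~$\overline U$. Together with~\eqref{4d} and~\eqref{4e} this yields that
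\begin{equation}\label{4g}
u_n(z)\leq u_n(x)+C_1+\frac A\beta T_n|z-x|\quad\text{for } x\in E \text{ and } |z-x|\leq t_0.
\end{equation}

By~\eqref{4c}, \eqref{4d} and Lemma~\ref{lemma-ell}, $f^n$ tends to $\infty$ uniformly on~$E$.
Thus~\eqref{4c} and~\eqref{4g} give a constant $C_3$ such that, for large $n$ and all $x\in E$,
\[
|f^n(z)-f^n(x)|\leq C_3|f^n(x)|\quad\text{for } |z-x|<1/T_n.
\]
We may assume that $C_3\geq1$, and we put $\kappa:=1/(2C_3)$. Schwarz's lemma shows that $|f^n(z)|\geq\frac12|f^n(x)|$ for
$z\in D(x,\kappa/T_n)$. As $X$ is bounded, this disk is disjoint from $Z_n$ for large~$n$.
So $Z_n\cap E=\emptyset$, and $\mu_n(D(x,t))=0$ for $t\leq\kappa/T_n$.

For $\kappa/T_n<t\leq t_0/3$ we deduce from~\eqref{2c} and~\eqref{4g} that
\[
\begin{aligned}
\mu_n(D(x,t))&\leq\int_t^{et}\mu_n(D(x,\tau))\frac{d\tau}{\tau}\leq m(x,et,u_n)-u_n(x)
\\ &
\leq C_1+\frac{eA}{\beta}T_nt\leq\left(\frac{C_1}{\kappa}+\frac{eA}{\beta}\right)T_nt.
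\end{aligned}
\]
This completes the proof.
\end{proof}

For $s>0$ we write $E^s:=\{z\colon\dist(z,E)<s\}$.

\begin{lemma}\label{lemma-lower}
There exists $c_1$ such that for each $s\in(0,t_0/3]$ we have $\mu_n(E^s)\geq c_1T_n$ for all large~$n$.
\end{lemma}
\begin{proof}
Since $W^+$ is fast, there exists $c_2$ with $u_n(\varphi_+(0))\geq c_2T_n$ for large~$n$.
Let $x\in E$, let $\zeta$ be as in~\eqref{4f}, and put $z:=\varphi_+((1-s/(2A))\zeta)$. Then $|z-x|\leq s/2$.
Harnack's inequality for $u_n\circ\varphi_+$ and~\eqref{2d} yield that
\[
3\,m(x,s,u_n)\geq u_n(z)\geq\frac{s}{4A}u_n(\varphi_+(0))\geq\frac{c_2}{4A}T_ns.
\]
Now $u_n(x)\leq\ell_n=o(T_n)$. With $c_3:=c_2/(24A)$ we thus deduce from~\eqref{2c} that
\[
\int_0^s\mu_n(D(x,t))\frac{dt}{t}\geq c_3T_ns,
\]
provided $n$ exceeds a bound which depends on $s$ but not on~$x$.
Put $\theta:=\min\{\frac12,c_3/(2C_2)\}$. By Lemma~\ref{lemma-upper}, the integral over $(0,\theta s)$ is at most
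$\frac12c_3T_ns$. The integral over $(\theta s,s)$ is at most $\mu_n(D(x,s))\log(1/\theta)$. Hence
\[
\mu_n(D(x,s))\geq c_4T_ns\quad\text{with}\quad c_4:=\frac{c_3}{2\log(1/\theta)}.
\]

Let $\{x_1,\dots,x_p\}$ be a maximal subset of $E$ with mutual distances at least~$2s$.
The disks $D(x_i,2s)$ cover~$E$, so that $4ps\geq\Hc(E)>0$. The disks $D(x_i,s)$ are disjoint subsets of~$E^s$.
Thus the lemma holds with $c_1:=c_4\Hc(E)/4$.
\end{proof}

Finally we show that every Julia point near $E$ accounts for some length of $\Gamma\setminus E$.

\begin{lemma}\label{lemma-cost}
Let $z\in J(f)$ and suppose that $d:=\dist(z,E)$ satisfies $0<d\leq t_0$. Then
\[
\Hm\big((\Gamma\setminus E)\cap D(z,2d)\big)\geq\tfrac12d.
\]
\end{lemma}
\begin{proof}
If $\Gamma$ contains a point $z'\in D(z,d/2)$, then $D(z',d/2)$ is contained in $D(z,d)$ and hence disjoint from~$E$.
In this case the claim follows from~\eqref{2a}.

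Otherwise $D(z,d/2)$ lies in a component $\Omega$ of $\Ch\setminus\Gamma$. Since $z\in J(f)$, this component is
different from $\Omega^-$ and~$\Omega^+$. Its boundary is a subcontinuum of~$\Gamma$ with $\diam\partial\Omega\geq d$.
Indeed, $\diam\partial\Omega$ equals $\diam\Omega$ if $\Omega$ is bounded and $\diam\Gamma$ if it is not.
As $\oD(z,d)$ meets $E\subset\Gamma$, it contains a point $z'\in\partial\Omega$. By~\eqref{2a} we have
\[
\Hm(\partial\Omega\cap D(z,2d))\geq\Hm(\partial\Omega\cap D(z',d/2))\geq\tfrac12d.
\]
It remains to note that $\partial\Omega$ contains at most two points of~$E$. If there were three, then these would be
common boundary points of the disjoint domains $\Omega$, $\Omega^-$ and~$\Omega^+$. The images of three suitable radii under
each of the three conformal maps given by Lemma~\ref{lemma-riesz} would then form an embedding of the complete bipartite graph
$K_{3,3}$ in the sphere, which is impossible.
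\end{proof}

\begin{proof}[Proof of part {\rm(c)} of Theorem~\ref{thm3}]
Let $0<s\leq t_0/36$ and let $n$ be so large that Lemmas~\ref{lemma-upper} and~\ref{lemma-lower} apply.
For $z\in Z_n\cap E^s$ we have $0<\dist(z,E)<s$. By the $5r$-covering theorem \cite[Theorem~2.1]{Mattila1995} there are points
$z_i\in Z_n\cap E^s$ such that, with $d_i:=\dist(z_i,E)$, the disks $\oD(z_i,2d_i)$ are pairwise disjoint while the disks
$\oD(z_i,10d_i)$ cover $Z_n\cap E^s$. Choose $x_i\in E$ with $|x_i-z_i|=d_i$. Then
\[
\oD(z_i,10d_i)\subset D(x_i,12d_i)\quad\text{and}\quad D(z_i,2d_i)\subset E^{3s}.
\]
Recall that $\mu_n$ is supported on $Z_n\subset J(f)$. Lemmas~\ref{lemma-lower}, \ref{lemma-upper} and~\ref{lemma-cost} now give
\[
\begin{aligned}
c_1T_n\leq\mu_n(E^s)&\leq\sum_i\mu_n(D(x_i,12d_i))
\\ &
\leq 12\,C_2T_n\sum_id_i\leq 24\,C_2T_n\,\Hm\big((\Gamma\setminus E)\cap E^{3s}\big).
\end{aligned}
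\]
Hence $\Hm((\Gamma\setminus E)\cap E^{3s})\geq c_1/(24C_2)$ for all small~$s$.
But $E$ is compact, so the sets $(\Gamma\setminus E)\cap E^{3s}$ decrease to the empty set as $s\to0$.
Since $\Hm(\Gamma)<\infty$, their lengths tend to~$0$. This is a contradiction.

Thus for $W=W^-$ or $W=W^+$ the boundary $\partial W$ is not contained in a continuum of finite length.
Being a bounded subset of $J(f)$, this boundary has finite length. If it had only finitely many components, we could
join them by finitely many segments and obtain such a continuum. So $W$ is infinitely connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $J(f)\cap V$ is contained in a continuum $\Gamma_0\subset\Ch$ of finite spherical length.
We may assume that $V$ is bounded. Then $J(f)\cap V$ has finite length, and the results of this section apply.
We take the disk $B$ so small that $\Gamma_0\not\subset\overline B$. Then
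\[
\Gamma_1:=(\Gamma_0\cap\overline B)\cup\partial B
\]
is a continuum of finite length which contains $J(f)\cap B$.
Let $W$ be the Fatou component given by Theorem~\ref{thm3}\,(c). Since $\partial W$ is a compact subset of $J(f)$,
it follows from~\eqref{4a} that $\partial W\subset f^k(\Gamma_1)$ for some~$k$.
But $f^k(\Gamma_1)$ is a continuum of finite length, contrary to the choice of~$W$.
\end{proof}

\end{document}
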